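\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\mathrm{Ric}}
\DeclareMathOperator{\dive}{div}

\title{A short proof of the triviality of ancient solutions of superlinear heat equations on compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self--contained proof of the theorem of Castorina and Mantegazza that, on a compact $n$--manifold with positive Ricci tensor, the ancient solutions of $u_t=\Delta u+|u|^p$ with $1<p<\frac{n(n+2)}{(n-1)^2}$ are constant in space. The proof also works when the Ricci tensor is only nonnegative.
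\end{abstract}

\section{Introduction}

This note concerns the superlinear heat equation
\begin{equation}\label{eq}
u_t=\Delta u+|u|^p,\qquad p>1,
\end{equation}
on a compact Riemannian manifold $(M,g)$.

\begin{defn}
A solution of~\eqref{eq} is {\em ancient} when its domain is $M\times(-\infty,T)$, with $T\in\R$. It is {\em trivial} when it depends only on time.
\end{defn}

The trivial ancient solutions are $u\equiv0$ and $u=[(p-1)(T_*-t)]^{-1/(p-1)}$, with $T_*\geq T$. Castorina and Mantegazza~\cite[Theorem~1.2]{CM} proved that there are no other ancient solutions if $\Ric>0$ (which forces $n\geq2$) and $p$ is smaller than
$$
p_B=\frac{n(n+2)}{(n-1)^2}.
$$
We give an elementary proof of their result, in a slightly stronger form.

\begin{thm}\label{main}
Suppose that $(M,g)$ is compact, of dimension $n\geq2$, with $\Ric\geq0$, and that $1<p<p_B$. Then every ancient solution of~\eqref{eq} is trivial.
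\end{thm}

As in~\cite{CM}, nothing is assumed about the sign or the growth of the solution. The proof in~\cite{CM} combines a gradient estimate of Souplet--Zhang type~\cite{SZ} with the uniform decay of $u$ as $t\to-\infty$. The decay is obtained from the blow--up method of Pol\'a\v cik, Quittner and Souplet~\cite{PQS}, from Cheeger--Gromov convergence and from the Liouville theorem of Bidaut-V\'eron~\cite{BV} in $\R^n\times\R$. It is observed in~\cite{CCM2} that the same scheme reaches all the Sobolev subcritical exponents if one invokes the deeper Liouville theorem of Quittner~\cite{Q}. The Li--Yau inequalities of~\cite{CCM2} give the decay without blow--up, but only for a range of exponents smaller than $(1,p_B)$.

The proof below uses no Liouville theorem, rescaling, regularity theory, pointwise gradient estimate or maximum principle. Beyond calculus, it needs only Bochner's formula and the Sobolev--Poincar\'e inequality. Its main step is the inequality
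\begin{equation}\label{key}
\|\Delta f\|_2+\|f^p\|_2\leq C\,\|\Delta f+f^p\|_2,
\end{equation}
which holds for {\em every} nonnegative $f\in C^2(M)$. Along a solution, the norm on the right is the square root of the dissipation of the energy. Hence the energy satisfies a superlinear differential inequality, and on an ancient solution it can never be positive. The total dissipation in the past is then finite, and Gronwall's lemma shows that $u$ equals its spatial mean.

The computation behind~\eqref{key} belongs to the integral method of Gidas and Spruck~\cite{GS}. It is a fixed--time version, without cut--off functions, of the one by which Bidaut-V\'eron~\cite{BV} found the exponent $p_B$. Castorina, Catino and Mantegazza~\cite{CCM1} noticed that her space--time estimates remain valid when $\Ric\geq0$, and applied them to eternal solutions. The size of a solution is also controlled by its dissipation in the recent work of Guo, Ouyang and Xie~\cite{GOX} on the fractional heat equation in $\R^n$, there by means of compactness and of an elliptic Liouville theorem. Comparing a solution with its mean in $L^2$ is a classical device for reaction--diffusion equations, see Conway, Hoff and Smoller~\cite{CHS}. Our contribution is to put the Bochner estimate in the form~\eqref{key} and to show that this form reduces Theorem~\ref{main} to two ordinary differential inequalities.

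Section~\ref{positivity} deals with the sign of ancient solutions. Section~\ref{estimates} contains the proof of~\eqref{key} and the resulting integral decay at minus infinity. In Section~\ref{triviality} we show that this decay implies triviality.

\bigskip

{\em Throughout, $(M,g)$ is smooth, compact, connected, without boundary and of dimension $n\geq2$. Integrals over $M$ and the norms $\|\cdot\|_q$ of $L^q(M)$ refer to the Riemannian measure normalized to have total mass one, so that $\|\cdot\|_q$ is nondecreasing in $q$. Solutions are classical, that is, $u$, $\nabla u$, $\nabla^2u$ and $u_t$ are continuous.}

\section{Positivity}\label{positivity}

The following standard fact will be used twice.

\begin{lem}\label{ode}
Let $c>0$ and $\gamma>1$. If $y\in C^1(-\infty,T)$ satisfies $y'\leq-cy^\gamma$ whenever $y>0$, then $y\leq0$ everywhere.
\end{lem}

\begin{proof}
Suppose that $y(t_0)>0$. Since $y$ decreases wherever it is positive, it is positive on all of $(-\infty,t_0]$. On this half--line the positive function $y^{1-\gamma}$ has derivative at least $c(\gamma-1)>0$, which is impossible.
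\end{proof}

We only need the weak form of the positivity result~\cite[Proposition~2.1]{CM}.

\begin{prop}\label{pos}
Every ancient solution of~\eqref{eq} is nonnegative.
\end{prop}

\begin{proof}
Let $u_-=\max\{-u,0\}$ and $y=\int_Mu_-^2$. Then
$$
y'=-2\int_Mu_-(\Delta u+|u|^p)=-2\int_M|\nabla u_-|^2-2\int_Mu_-^{p+1}\leq-2y^{\frac{p+1}{2}},
$$
so $y\equiv0$ by Lemma~\ref{ode}.
\end{proof}

\section{Integral and decay estimates}\label{estimates}

The curvature assumption enters only through the next lemma, in which no equation is involved.

\begin{lem}\label{coercive}
If $\Ric\geq0$ and $1<p<p_B$, then inequality~\eqref{key} holds for every nonnegative $f\in C^2(M)$, with a constant $C=C(n,p)$.
\end{lem}

\begin{proof}
By approximation in $C^2(M)$, we may assume that $f$ is smooth and positive. Set $w=|\nabla f|^2/f$ and consider the trace--free tensors
$$
A=\nabla^2f-\frac{\Delta f}{n}\,g,\qquad B=\frac{df\otimes df}{f}-\frac{w}{n}\,g.
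$$
We have $|A|^2=|\nabla^2f|^2-(\Delta f)^2/n$ and $|B|^2=w^2-w^2/n$. Thus, by the integrated Bochner formula $\int_M|\nabla^2f|^2=\int_M(\Delta f)^2-\int_M\Ric(\nabla f,\nabla f)$,
$$
\|A\|_2^2\leq\frac{n-1}{n}\,\|\Delta f\|_2^2,\qquad\|B\|_2^2=\frac{n-1}{n}\,\|w\|_2^2.
$$
Integrating the identity
$$
\dive(w\nabla f)=w\Delta f+\frac{2\,\nabla^2f(\nabla f,\nabla f)}{f}-w^2=\frac{n+2}{n}\,w\Delta f+2\langle A,B\rangle-w^2,
$$
we therefore obtain
$$
\|w\|_2^2-\frac{n+2}{n}\int_Mw\Delta f\leq\frac{2(n-1)}{n}\,\|w\|_2\|\Delta f\|_2\leq\|w\|_2^2+\frac{(n-1)^2}{n^2}\,\|\Delta f\|_2^2.
$$
The first inequality and Cauchy--Schwarz give $\|w\|_2\leq3\|\Delta f\|_2$. Comparing the two ends of the chain gives $\int_Mw\Delta f\geq-\|\Delta f\|_2^2/p_B$.

Now, $f^p(\Delta f+pw)=\dive(f^p\nabla f)$ has zero integral. Hence, by these two bounds,
\begin{align*}
\Bigl(1-\frac{p}{p_B}\Bigr)\|\Delta f\|_2^2&\leq\int_M\Delta f\,(\Delta f+pw)=\int_M(\Delta f+f^p)(\Delta f+pw)\\
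&\leq(1+3p)\,\|\Delta f+f^p\|_2\,\|\Delta f\|_2.
\end{align*}
As $p<p_B$, this is the required estimate of $\|\Delta f\|_2$. The estimate of $\|f^p\|_2$ follows by the triangle inequality.
\end{proof}

\begin{prop}\label{decay}
If $\Ric\geq0$ and $1<p<p_B$, then every ancient solution of~\eqref{eq} satisfies
\begin{equation}\label{finite}
\int_{-\infty}^t\|u(\tau)\|_{2p}^{2p}\,d\tau<+\infty\qquad\text{for every }t<T.
\end{equation}
\end{prop}

\begin{proof}
By Proposition~\ref{pos} we have $u\geq0$. The energy
$$
E=\frac12\int_M|\nabla u|^2-\frac{1}{p+1}\int_Mu^{p+1}
$$
satisfies the usual identity\footnote{No further regularity is needed: divide $\|\nabla u(t)\|_2^2-\|\nabla u(s)\|_2^2=-\int_M(u(t)-u(s))\,\Delta(u(t)+u(s))$ by $t-s$ and let $s\to t$.} $E'=-\|u_t\|_2^2$. Since $\|u\|_2\leq\|u\|_{2p}=\|u^p\|_2^{1/p}$, Lemma~\ref{coercive} gives
$$
2E\leq-\int_Mu\Delta u\leq\|u^p\|_2^{1/p}\,\|\Delta u\|_2\leq\bigl(C\|u_t\|_2\bigr)^{\frac{p+1}{p}}.
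$$
Thus $E'\leq-C^{-2}(2E)^{\frac{2p}{p+1}}$ whenever $E>0$. As $\frac{2p}{p+1}>1$, Lemma~\ref{ode} shows that $E\leq0$ at all times. Using Lemma~\ref{coercive} again, for $s<t$ we get
$$
\int_s^t\|u\|_{2p}^{2p}\,d\tau\leq C^2\int_s^t\|u_t\|_2^2\,d\tau=C^2\bigl(E(s)-E(t)\bigr)\leq-C^2E(t),
$$
and we let $s\to-\infty$.
\end{proof}

\section{Triviality}\label{triviality}

We recall the Sobolev--Poincar\'e inequality (see~\cite[Chapter~2]{H}, for instance): if $p>1$ and $(n-2)p\leq n+2$, there is a constant $S=S(M,g,p)>0$ such that
\begin{equation}\label{sob}
\|v\|_{p+1}^2\leq S\,\|\nabla v\|_2^2\qquad\text{for every $v\in C^1(M)$ with $\int_Mv=0$.}
\end{equation}
It yields a triviality criterion with no condition on the curvature.

\begin{thm}\label{criterion}
Let $p>1$ and $(n-2)p\leq n+2$. Then every ancient solution of~\eqref{eq} satisfying~\eqref{finite} is trivial.
\end{thm}

\begin{proof}
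Again $u\geq0$. Set $\bar u(t)=\int_Mu(t)$, $v=u-\bar u$ and $U=u+\bar u$. Since $\int_Mv=0$ and $|u^p-\bar u^p|\leq pU^{p-1}|v|$, we have
$$
\frac12\frac{d}{dt}\|v\|_2^2=-\|\nabla v\|_2^2+\int_Mv\,(u^p-\bar u^p)\leq-\frac1S\,\|v\|_{p+1}^2+p\int_MU^{p-1}v^2,
$$
by~\eqref{sob}. We write $U^{p-1}v^2=U^{p-1}\,|v|^{\frac{p-1}{p}}\,|v|^{\frac{p+1}{p}}$ and apply H\"older's inequality with exponents $\frac{2p}{p-1}$, $\frac{2p}{p-1}$, $p$, followed by Young's inequality:
$$
p\int_MU^{p-1}v^2\leq p\,\Bigl(\|U\|_{2p}^{2p}\,\|v\|_2^2\Bigr)^{\frac{p-1}{2p}}\Bigl(\|v\|_{p+1}^2\Bigr)^{\frac{p+1}{2p}}\leq C_1\|U\|_{2p}^{2p}\,\|v\|_2^2+\frac1S\,\|v\|_{p+1}^2,
$$
with $C_1=C_1(p,S)$. As $\|U\|_{2p}\leq2\|u\|_{2p}$, it follows that
$$
\frac{d}{dt}\|v\|_2^2\leq C_2\,\|u\|_{2p}^{2p}\,\|v\|_2^2,\qquad C_2=2^{2p+1}C_1.
$$
By Gronwall's lemma and $\|v\|_2\leq\|u\|_2\leq\|u\|_{2p}$, for all $s<t<T$ there holds
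$$
\|v(t)\|_2^2\leq\|u(s)\|_{2p}^2\,\exp\Bigl(C_2\int_{-\infty}^t\|u\|_{2p}^{2p}\,d\tau\Bigr).
$$
By~\eqref{finite}, the exponential is finite and $\|u(s)\|_{2p}\to0$ along some sequence $s\to-\infty$. Hence $v(t)=0$ for every $t<T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $n(n-2)<(n-1)^2$, the assumption $p<p_B$ implies $(n-2)p<n+2$. Condition~\eqref{finite} holds by Proposition~\ref{decay}, so Theorem~\ref{criterion} applies.
\end{proof}

\end{document}
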